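\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\squ}[1]{\left[#1\right]}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\hyp}{\ensuremath{\mathbb{Z}_2^n}}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal co-adapted coupling for random walks on the hypercube with unequal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connor and Jacka found a stochastically fastest co-adapted coupling for the random walk on \hyp\ whose coordinates all flip at the same rate. We allow arbitrary rates, listed in increasing order. If each rate above the minimum is at least twice the sum of its predecessors, we construct a stochastically fastest coupling from every pair of starting states. The factor two is best possible, and the same condition with factor $3/13$ is necessary. We also bound the success probability of every co-adapted coupling of a product of finite chains, which yields asymptotically optimal couplings on the hypercube when the rates are comparable.
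\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be the continuous-time random walk on \hyp\ whose coordinates flip independently, the $i$th at rate $a_i/2$, where
\[ 0<a_1\le a_2\le\dots\le a_n\,. \]
We call $a_i$ the \emph{weight} of coordinate $i$. Let $Y$ be a second copy of the walk, and suppose that $(X_0,Y_0)=(x,y)$.

\begin{defn}
A \emph{coupling} $c$ is a realisation of $X$ and $Y$, with c\`adl\`ag paths, on one probability space. It is \emph{co-adapted} if both processes are Markov with respect to a single filtration. Its \emph{coupling time} is $\tau^c=\inf\set{t: X_s=Y_s\text{ for all }s\ge t}$.
\end{defn}

\begin{defn}
A co-adapted coupling is \emph{optimal} from $(x,y)$ if it minimises $\prob{\tau^c>t}$ over all co-adapted couplings, for every $t\ge0$ simultaneously. The walk \emph{admits an optimal coupling} if there is one from every pair $(x,y)$.
\end{defn}

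Write $U_t=\set{i:X_t(i)\ne Y_t(i)}$ for the unmatched set. Connor and Jacka~\cite{CJ}, refining a construction of Aldous~\cite{Aldous}, proved that the following coupling is optimal when all the weights are equal:
\begin{itemize}
\item no match is ever broken;
\item while $\abs{U_t}$ is even, matches are made two at a time, by flipping different unmatched coordinates of $X$ and $Y$ together;
\item while $\abs{U_t}$ is odd, the unmatched coordinates move independently.
\end{itemize}
Connor~\cite{Connor13} extended this to powers of a complete graph, again with identical coordinates. In both papers symmetry reduces the problem to the control of $\abs{U_t}$. For unequal weights, the coupling that treats each coordinate separately is analysed in~\cite{Connor10}, but we know of no optimality result.

In this paper we show that the existence of an optimal coupling is governed by
\begin{equation}\label{eq:kappa}
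\kappa=\min\set{\frac{a_j}{a_1+\dots+a_{j-1}}\;:\;a_j>a_1}\,,
\end{equation}
where $\min\emptyset=\infty$. The theorem of~\cite{CJ} is the case $\kappa=\infty$. In Section~\ref{sec:optimal} we construct an optimal coupling whenever $\kappa\ge2$. In Section~\ref{sec:none} we show that $2$ cannot be lowered, and that no walk with $\kappa<3/13$ admits an optimal coupling. Section~\ref{sec:maximal} gives bounds valid for all weights, and for all products of finite chains.

\section{Co-adapted couplings and the unmatched set}\label{sec:co}

Throughout, $f_a(t)=e^{-at}$ and $g_a=1-f_a$. The argument $t$ is usually omitted.

In a co-adapted coupling, the flips of $X(i)$ and those of $Y(i)$ each have intensity $a_i/2$ in the common filtration. The instants at which $X(i)$ and $Y(j)$ flip together therefore have a predictable intensity $q_{ij}$. With the index $0$ standing for no flip,
\begin{equation}\label{eq:q}
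\sum_{j=0}^n q_{ij}=\sum_{j=0}^n q_{ji}=a_i/2\,,\qquad 1\le i\le n\,.
\end{equation}
Conversely, any such rates, given as functions of time and state, define a co-adapted coupling, as in~\cite{CJ}.

A \emph{move} in a set $U$ of coordinates is a subset $I\subseteq U$ of size one or two. Let $L(U)$ be the polytope of non-negative vectors $(\lambda_I)$, indexed by moves, such that
\[ \sum_{I\ni i}\lambda_I\le a_i\quad\text{for all }i\in U\,. \]
A \emph{removal process} is an adapted set-valued process $V_t$ whose only jumps are $V\to V\setminus I$, with predictable intensities in $L(V_{t-})$. Put $F_\emptyset=1$, and for $U\neq\emptyset$ let $F_U$ be the solution of the Lipschitz differential equation
\begin{equation}\label{eq:Bellman}
F_U'=\max_{\lambda\in L(U)}\sum_I\lambda_I\bra{F_{U\setminus I}-F_U}\,,\qquad F_U(0)=0\,.
\end{equation}
The next lemma is a form of Bellman's principle, on which~\cite{CJ} also rests.

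\begin{lem}\label{lem:Bellman}
\begin{enumerate}
\item[(a)] If $U_0=U$, the maximum of $\prob{\tau^c\le T}$ over co-adapted couplings is $F_U(T)$.
\item[(b)] If $\pi:U\to V$ is injective and $a_{\pi(i)}\le a_i$ for all $i$, then $F_V\le F_U$.
\item[(c)] If $U$ and $V$ are disjoint, then $F_{U\cup V}\ge F_UF_V$.
\item[(d)] If there is an optimal coupling with $U_0=U\ne\emptyset$, then a single $\lambda\in L(U)$ attains the maximum in~\eqref{eq:Bellman} for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a removal process, $F_{V_s}(T-s)$ has non-positive drift by~\eqref{eq:Bellman}. The drift vanishes if a maximising vertex of the polytope is always used. So $F_U(T)$ is the largest probability with which a removal process started at $U$ is empty at time $T$. Now (b) follows because $\pi^{-1}(V_t)$ is a removal process whenever $V_t$ is, and (c) by taking the union of two independent removal processes.

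For a co-adapted coupling, $V_t=\bigcap_{s\le t}U_s$ is a removal process by~\eqref{eq:q}, and it is empty at time $\tau^c$. Conversely, $\lambda\in L(U_{t-})$ is realised without breaking any match by taking $q_{ij}=q_{ji}=\lambda_{ij}/2$ and $q_{i0}=q_{0i}=\lambda_i/2$, with $q_{ii}$ determined by~\eqref{eq:q}. This proves (a).

If the coupling is optimal, then for almost every $(s,\omega)$ the drift above vanishes for all rational $T>s$. The set of $(s,\omega)$ with $V_{s-}=U$ has positive measure. The intensities at a suitable point of it give (d), by continuity in $T$.
\end{proof}

Parts (b) and (c) will be used without further comment. Since $F_U$ depends only on the weights in $U$, we write sets as words: $a^kbR$ consists of $k$ coordinates of weight $a$, one of weight $b$, and the set $R$. Note that $F_a=F_{ab}=g_a$ if $a\le b$. We call a set even or odd according to its size.

Let $A_k=F_{a^k}$, $f=f_a$ and $g=g_a$. The theorem of~\cite{CJ} says that
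\begin{equation}\label{eq:CJ}
A_{2m}=g^m\,,\qquad A_{2m-1}'=(2m-1)a\bra{g^{m-1}-A_{2m-1}}\,.
\end{equation}

\begin{lem}\label{lem:equal}
For $m\ge1$ let $B_m=2g^m/(1+g)$. Then $A_{2m-1}\le B_m$. The function $2A_{2m}-A_{2m-1}-A_{2m+1}$ is non-negative, and is at least a positive multiple of $f^2$ for large $t$.
\end{lem}

\begin{proof}
Differentiation gives
\begin{equation}\label{eq:B}
B_m'=(2m-1)a\bra{g^{m-1}-B_m}+\frac{af^2}{2g(1+g)}B_m\,,
\end{equation}
and so
\[ (B_m-A_{2m-1})(t)=\int_0^t e^{-(2m-1)a(t-s)}\,\frac{af(s)^2g(s)^{m-1}}{(1+g(s))^2}\,ds\,. \]
This is non-negative, and for large $t$ the integral over $[t-1,t]$ is at least a positive multiple of $f^2$. It remains to note that $B_m+B_{m+1}=2A_{2m}$.
\end{proof}

\section{Optimal coupling}\label{sec:optimal}

Our coupling $\hat c$ pairs the unmatched coordinates in order of weight. The heavier member of each pair then has some rate to spare, which it shares with the heavier member of the \emph{next} pair.

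Suppose that $\kappa\ge1$. Adjoin a dummy coordinate $\partial$ of weight $2\sum_i a_i$. Call a coordinate \emph{slow} if its weight is $a=a_1$, and \emph{fast} otherwise. Given an even set $V$ with $k$ slow coordinates, form a list $v_1,\dots,v_{2p}$, with weights $b_1,\dots,b_{2p}$, as follows:
\begin{itemize}
\item if $k$ is even, list the fast coordinates in increasing order;
\item if $k$ is odd, let $v_1$ be the whole block of slow coordinates, with $b_1=ka$, and follow it by the fast coordinates in increasing order. To remove $v_1$ then means to remove one uniformly chosen slow coordinate.
\end{itemize}
Put $\rho_0=0$, $\rho_j=b_{2j}-b_{2j-1}-\rho_{j-1}$ and $\rho(V)=\rho_p$. Since $\kappa\ge1$, induction gives $0\le\rho_j\le b_{2j}$.

\begin{defn}\label{defn:chat}
The \emph{pair chain} is the Markov chain on even sets with the following transitions from $V$:
\begin{itemize}
\item if $k$ is even, a uniformly chosen pair of slow coordinates is removed at rate $ka/2$;
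\item $v_{2j-1}$ and $v_{2j}$ are removed together at rate $b_{2j-1}$, for $1\le j\le p$;
\item $v_{2j}$ and $v_{2j+2}$ are removed together at rate $\rho_j$, for $1\le j<p$.
\end{itemize}
Start this chain from $U_0$ if $U_0$ is even, and from $U_0\cup\set{\partial}$ otherwise. Ignoring $\partial$ gives a removal process, and $\hat c$ is the corresponding coupling.
\end{defn}

Every coordinate other than $v_{2p}$ is removed at a total rate equal to its weight. For equal weights, $\hat c$ is the coupling of~\cite{CJ}. We can now state our main theorem.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] If $\kappa\ge2$, then for all $x,y\in\hyp$ and $t\ge0$,
\[ \prob{\tau^{\hat c}>t\mid X_0=x,Y_0=y}=\inf_c\prob{\tau^c>t\mid X_0=x,Y_0=y}\,, \]
where the infimum is over all co-adapted couplings.
\item[(ii)] For every $\varepsilon>0$ there is a walk with $\kappa>2-\varepsilon$ which does not admit an optimal coupling.
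\item[(iii)] No walk with $\kappa<3/13$ admits an optimal coupling.
\end{enumerate}
\end{thm}

We prove (i) here, and (ii) and (iii) in Section~\ref{sec:none}. For the rest of this section $\kappa\ge2$. In particular, any three fast weights $r_1<r_2<r_3$ satisfy $r_2\ge2r_1$ and $r_3\ge6r_1$.

Let $H_V(t)$ be the probability that the pair chain started at $V$ is empty at time $t$. The weight $b_{2p}$ does not enter Definition~\ref{defn:chat}, and $v_{2p}$ stays last in the list until it is removed. Hence
\begin{equation}\label{eq:top}
\text{$H_V$ is unchanged if $v_{2p}$ is replaced by any other coordinate heavier than the rest of $V$.}
\end{equation}

Write $P\prec R$ if $P$ and $R$ are even, and all the coordinates of $R$ are fast and heavier than those of $P$. If $R\ne\emptyset$, write $R=r_1r_2R^-$, where $r_1<r_2$ are its two smallest weights. The pair chain from $PR$ can be viewed as a chain on pairs $P\prec R$, with three kinds of transition:
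\begin{enumerate}
\item[(T1)] $P$ moves according to its own pair chain.
\item[(T2)] At rate $\rho(P)$, the heaviest element of $P$ is removed together with $r_2$. We let $r_1$ take its place in $P$, so that $R$ becomes $R^-$. By~\eqref{eq:top}, $H_P$ is unchanged.
\item[(T3)] Pairs are removed from $R$ at rates lying in $L(R)$. The only such pair containing $r_1$ is $r_1r_2$, which has rate $r_1$.
\end{enumerate}
Let $\mathcal A$ be the generator of this chain. Suppose that $\Psi(P,R,t)\ge0$ equals one at the empty state and satisfies $\mathcal A\Psi\le\partial\Psi/\partial t$. Then $H_{PR}\le\Psi$, since $\Psi(P_s,R_s,t-s)$ is a supermartingale. We use this to bound the help that light coordinates can give to heavy ones.

\begin{lem}\label{lem:split}
Let $P\prec R$ with $R\ne\emptyset$. Let $\sigma$ be at least the total weight of $P$, and let $h$ be the largest weight in $P$ (zero if $P=\emptyset$).
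\begin{enumerate}
\item[(a)] If $R=r_1r_2$, then $H_{PR}=H_P-f_{r_1}W_P$, where $W_P\ge f_\sigma H_P$ does not depend on $R$. In particular $H_{PR}\le g_{r_1+\sigma}H_P$.
\item[(b)] In general, $\displaystyle H_{PR}\le H_PF_R\Big(1+\frac{3h}{2r_1}f_{r_1/2}\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $R$ is emptied at rate $r_1+\rho(P_s)$, and by~\eqref{eq:top} this does not affect the time taken to empty $P$. So the formula holds with
\[ W_P(t)=\mathbb E\Big[\exp\Big(-\int_0^t\rho(P_s)\,ds\Big);\,P_t=\emptyset\Big]\,, \]
where $P_s$ is the pair chain from $P$. The bound follows from $\rho(P_s)\le\sigma$.

(b) Let $\theta_R=3f_{r_1/2}/(2r_1)$, $\theta_\emptyset=0$ and $\Psi=H_PF_R(1+h\theta_R)$. If $R=\emptyset$ then $\mathcal A\Psi=\partial\Psi/\partial t$. Otherwise, since (T1) cannot increase $h$ and $\rho(P)\le h$, the three kinds of transition contribute to $\mathcal A\Psi$ at most
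\begin{gather*}
H_P'F_R(1+h\theta_R)\,,\qquad hH_P\squ{F_{R^-}(1+r_1\theta_{R^-})-F_R}\,,\\
H_PF_R'(1+h\theta_R)-r_1hH_PF_{R^-}(\theta_R-\theta_{R^-})\,,
\end{gather*}
respectively. Put $s=f_{r_1/2}$. As $g_{r_1}F_{R^-}\le F_R\le F_{R^-}$, we can write $F_R=(1-\delta)F_{R^-}$ with $0\le\delta\le s^2$. Also $\theta_R'=-r_1\theta_R/2$, and $2r_1\theta_{R^-}\le s^2/2$ because $r_3\ge6r_1$. Therefore
\[ \mathcal A\Psi-\frac{\partial\Psi}{\partial t}\le hH_PF_{R^-}\squ{\delta+\tfrac12s^2-\tfrac34s(1+\delta)}\,. \]
The bracket increases with $\delta$, and at $\delta=s^2$ it equals $-\frac34s(1-s)^2\le0$.
\end{proof}

A finer estimate is needed when $P$ contains a large odd block. Here and below we use the inequality $\sinh(Nz)\ge N\sinh z$, valid for $N\ge1$ and $z\ge0$.

\begin{lem}\label{lem:block}
Suppose that $a^{2m+1}\alpha\prec S$, where $m\ge1$, $\alpha$ is fast, and $S$ has smallest weight $\beta$. Let $\omega=f_\beta/g_\beta$. Then
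\[ H_{a^{2m-1}\alpha S}\le B_mF_S\bra{1-\tfrac52g\omega}\,. \]
\end{lem}

\begin{proof}
Rescale time so that $a=1$. Then $\beta\ge2\alpha+2(2m+1)\ge6(2m+1)$. The function $\eta=3g\omega=3(1-e^{-t})/(e^{\beta t}-1)$ is decreasing, and is at most $3/\beta\le1/6$. So $D=B_m/(1+\eta)$ satisfies $D\le B_m(1-\frac52g\omega)$ and $D'/D\ge B_m'/B_m$.

Start from $(P,R)=(a^{2m-1}\alpha,S)$. Until the first transition of type (T1), $P$ has the form $a^{2m-1}h$, and we take $\Psi=DF_R$. Afterwards $P=a^{2j}$, and we take $\Psi=g^jF_R$; here $\rho(P)=0$, so $\mathcal A\Psi\le\partial\Psi/\partial t$ is immediate.

Let $P=a^{2m-1}h$ and $R\ne\emptyset$, so that $\rho(P)=h-2m+1$ and $r_1\ge\beta$. We claim that
\[ \frac{\rho(P)}{r_1}\le\frac12-\frac{4m}{\beta}\,. \]
If $h=\alpha$, this follows from $\alpha\le\beta/2-2m-1$. Otherwise (T2) has occurred, so $r_1\ge6h$, and it follows from $\beta\ge12m$. Now $F_{R^-}-F_R\le F_R/(e^{r_1t}-1)$, and $r/(e^{rt}-1)$ decreases in $r$. Hence (T2) contributes at most $(\beta/2-4m)\omega\Psi$ to $\mathcal A\Psi$, and it suffices to show that
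\[ \frac{D'}{D}\ge(2m-1)\Big(\frac{g^{m-1}}{D}-1\Big)+\Big(\frac\beta2-4m\Big)\omega\,. \]
We have $g^{m-1}/D=g^{m-1}/B_m+\frac32(1+g)\omega$. So by~\eqref{eq:B} it is enough that
\[ \frac{f^2}{2g(1+g)\omega}\ge\frac32(2m-1)(1+g)+\frac\beta2-4m\,. \]
The right side is at most $\beta/2+3mg\le\beta(1+t)/2$. The left side is
\[ \frac{e^{\beta t}-1}{2(e^t-1)(2e^t-1)}\ge\frac\beta2\,e^{(\beta-1)t/2}e^{-2t}\ge\frac\beta2(1+t)\,.\qedhere \]
\end{proof}

We now solve the linear programme in~\eqref{eq:Bellman} by exhibiting a solution of its dual.

\begin{prop}\label{prop:verify}
Let $V$ be even. Then $F_V=H_V$. If $V$ contains a fast coordinate and $U=V\setminus\set{v_{2p}}$, then also $F_U=H_V$.
\end{prop}

\begin{proof}
We use induction on $\abs V$, so that $F$ and $H$ may be interchanged on smaller even sets. If $V$ has no fast coordinate, the claim is~\eqref{eq:CJ}. Otherwise $H_V\le F_V\le F_U$, and it suffices to prove that $F:=F_U$ equals $H_V$. Fix $t>0$.

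\medskip\noindent\emph{The dual variables.}
Let $F[i,l]$ be the value of $F_{\cdot}$ at the set obtained from $V$ by removing $v_i$ and $v_l$. If $k\ge2$ is even, the index $0$ stands for a slow coordinate. The removal of two slow coordinates is denoted by $F[0,0]$ for even $k$, and by $F[1,1]$ for odd $k\ge3$. By induction, deleting $v_{2p}$ as well does not change these values. So the coefficients in~\eqref{eq:Bellman} are the numbers
\[ G_{il}=F[i,l]-F\ge0\,, \]
with $l=2p$ corresponding to moves of size one. By Lemma~\ref{lem:Bellman}(b), $G_{il}$ is non-increasing in each index. Define
\[ \mu_{2p}=0\,,\quad \mu_{2j}=G_{2j,2j+2}-\mu_{2j+2}\ \ (1\le j<p)\,,\quad \mu_{2j-1}=G_{2j-1,2j}-\mu_{2j}\ \ (1\le j\le p)\,, \]
and put $\mu_0=G_{00}/2$ if $k\ge2$ is even. Downward induction gives $0\le\mu_{2j}\le G_{2j,2j+2}$ for $1\le j<p$, and then $\mu_i\ge0$ for all $i$. We shall prove that
\begin{equation}\label{eq:dual}
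\mu_i+\mu_l\ge G_{il}\quad\text{for every pair.}
\end{equation}
Given this, the objective in~\eqref{eq:Bellman} is at most the sum, over the coordinates of $U$, of the weight times the corresponding $\mu$. The pair chain attains this bound, since it removes each coordinate of $U$ at full rate and uses only pairs for which~\eqref{eq:dual} is an equality. Thus $F$ solves the backward equation for $H_V$, and $F=H_V$.

\medskip\noindent\emph{Preliminary bounds.}
Fix $1\le j<p$ and write
\[ V=Q\,\alpha\,S\,,\qquad S=\beta\gamma R\,,\qquad(\alpha,\beta,\gamma)=(b_{2j},b_{2j+1},b_{2j+2})\,, \]
where $Q$ is the odd set of coordinates lighter than $\alpha$. Let $\sigma$ be the total weight of $Q$. Then $\alpha\ge2\sigma$ and $\beta\ge2\alpha+2\sigma$, and every weight in $R$ is at least $\max\set{2\gamma,6\beta}$.

By induction $F_{Q\alpha}=F_{Q\beta}=F_Q$. Hence $F\ge F_V\ge g_\beta F_QF_R$, while Lemma~\ref{lem:split}(b) gives $F[2j,2j+2]\le F_QF_R(1+\frac14f_\beta)$. Using also $F_S\ge g_\beta F_R$, we obtain
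\begin{align}
\mu_{2j}&\le G_{2j,2j+2}\le\tfrac54f_\beta F_QF_R\,,\label{eq:E1}\\
F+2\mu_{2j}&\le2F[2j,2j+2]-F\le F_QF_S\bra{1+\tfrac32f_\beta}/g_\beta\,.\label{eq:E2}
\end{align}
Let $P$ be obtained from $Q$ by removing $v_{2j-1}$ or, if $j\ge2$, by removing $v_{2j-2}$. By~\eqref{eq:top}, both choices give the same $F_P$, and
\begin{equation}\label{eq:E3}
F_Q\le g_\sigma F_P\le\sigma tF_P\,.
\end{equation}
Indeed, if $v_{2j-1}$ is fast this is Lemma~\ref{lem:split}(a) applied to $Q\alpha$, and if it is the slow block it follows from~\eqref{eq:CJ}.

The pairs not used by the pair chain fall into four cases.

\medskip\noindent\emph{Case 1: $i\in\set{2j-2,2j-1}$, $i\ge1$, and $l>2j$.}
Here $\mu_i=G_{i,2j}-\mu_{2j}$, $\mu_l\ge0$ and $G_{il}\le G_{i,2j+1}$. So it suffices to show that $F[i,2j]-F[i,2j+1]\ge\mu_{2j}$. Take $P$ to be $Q$ with $v_i$ removed. By the two parts of Lemma~\ref{lem:split},
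\begin{align*}
F[i,2j]-F[i,2j+1]&\ge F_R\squ{F_{P\beta\gamma}-\bra{1+\tfrac34f_\beta}F_{P\alpha\gamma}}\\
&\ge F_PF_R\squ{(f_\alpha-f_\beta)f_\sigma-\tfrac34(\alpha+\sigma)tf_\beta}\,.
\end{align*}
Since $\beta-\alpha\ge\alpha+2\sigma$,
\[ (f_\alpha-f_\beta)f_\sigma=2f_\beta\,e^{((\beta-\alpha)/2-\sigma)t}\sinh\frac{(\beta-\alpha)t}{2}\ge(\alpha+2\sigma)tf_\beta\,. \]
The difference is therefore at least $\frac54\sigma tf_\beta F_PF_R$, which is at least $\mu_{2j}$ by~\eqref{eq:E1} and~\eqref{eq:E3}.

\medskip\noindent\emph{Case 2: $(i,l)=(2j-2,2j-1)$ with $2\le j\le p$.}
Now~\eqref{eq:dual} reads
\[ F[2j-2,2j]+F[2j-1,2j]-F[2j-2,2j-1]\ge F+2\mu_{2j}\,. \]
If $j=p$, the three terms on the left are equal by~\eqref{eq:top}, and are at least $F$. If $j<p$, put
\[ s=f_{\beta/2}\,,\qquad N=\frac\beta\sigma\ge6\,,\qquad\nu=\frac34-\frac3{2N}\ge\frac{3\alpha}{2\beta}\,. \]
The first two terms are each at least $F_PF_S$. The third is at most $F_PF_S(1+\nu s)$, by~\eqref{eq:top} and Lemma~\ref{lem:split}(b). In view of~\eqref{eq:E2} and~\eqref{eq:E3}, it suffices that $(1-\nu s)g_\beta/g_\sigma\ge1+\frac32s^2$. This holds because
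\[ \frac{g_\beta}{g_\sigma}=1+s\,\frac{\sinh((N-1)\sigma t/2)}{\sinh(\sigma t/2)}\ge1+(N-1)s \]
and, as $s\ge s^2$,
\[ (1-\nu s)(1+(N-1)s)\ge1+(N-1-\nu N)s^2=1+\tfrac14(N+2)s^2\ge1+2s^2\,. \]

\medskip\noindent\emph{Case 3: two slow coordinates, with $k=2m+1\ge3$.}
We need $2F[1,2]\ge F[1,1]+F+2\mu_2$. If $p=1$ this is Lemma~\ref{lem:equal}. Otherwise take $j=1$ above, so that $F_Q=A_{2m+1}\le gB_m$. Note that $(1+\frac32f_\beta)/g_\beta=1+\frac52\omega$. By Lemma~\ref{lem:block} and~\eqref{eq:E2},
\[ F[1,1]+F+2\mu_2\le B_mF_S\squ{1-\tfrac52g\omega+g\bra{1+\tfrac52\omega}}=2g^mF_S\le2F[1,2]\,. \]

\medskip\noindent\emph{Case 4: a slow and a fast coordinate, with $k=2m\ge2$.}
It suffices that $\mu_0\ge G_{01}$, that is, $F[0,0]+F\ge2F[0,1]$. Write $V=a^{2m}b_1b_2R$. Then, using Lemma~\ref{lem:split}(b) for the second bound,
\[ F[0,0]+F\ge g^{m-1}(1+g)g_{b_1}F_R\,,\qquad F[0,1]\le A_{2m-1}F_R(1+f_{b_1/2})\,. \]
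Since $g_{b_1}=g_{b_1/2}(1+f_{b_1/2})$ and $b_1/2\ge2ma$, it remains to check that
\[ g^{m-1}(1+g)(1-f^{2m})\ge2A_{2m-1}\,. \]
For $m=1$ this says that $(1+g)(2-g)\ge2$, which is true. For $m\ge2$ it follows from $A_{2m-1}\le B_m$ and
\[ \frac{4g}{(1+g)^2}=1-\frac{f^2}{(1+g)^2}\le1-f^4\,. \]
This completes the proof of~\eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The distribution function of $\tau^{\hat c}$ is $H_{U_0}$ if $U_0$ is even, and $H_{U_0\cup\set\partial}$ if $U_0$ is odd. By Proposition~\ref{prop:verify} it equals $F_{U_0}$ in both cases. Now apply Lemma~\ref{lem:Bellman}(a).
\end{proof}

\section{Non-existence of an optimal coupling}\label{sec:none}

Optimality can fail because the best rates for a short deadline differ from the best rates for a long one. Suppose that the walk admits an optimal coupling, and fix $U\ne\emptyset$. Lemma~\ref{lem:Bellman}(d) provides a $\lambda$ which is a maximiser in~\eqref{eq:Bellman} at all times. By raising the rates $\lambda_i$, we may assume that it is \emph{full}: $\sum_{I\ni i}\lambda_I=a_i$ for all $i\in U$. By averaging, we may assume that it is symmetric in coordinates of equal weight.

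On full vectors the objective is $\sum\lambda_{ij}\Delta_{ij}$ plus a term independent of $\lambda$, where
\[ \Delta_{ij}=F_{U\setminus\set{i,j}}+F_U-F_{U\setminus\set i}-F_{U\setminus\set j}\,. \]
Consequently $\lambda$ has the following properties.
\begin{enumerate}
\item[(P1)] If $\Delta_{ij}$ is negative at some time, then $\lambda_{ij}=0$. If it is positive at some time, then $\lambda_i\lambda_j=0$.
\item[(P2)] If $U$ is even and the weight $a_i$ is repeated in $U$, then $\lambda_i=0$.
\item[(P3)] Let $U=a^{2m+1}R$ with $m\ge1$. Suppose that all weights in $R$ exceed $2a$, or that $m=1$ and they exceed $a$. Then $\lambda$ uses no pair $aa$.
\end{enumerate}
Property (P1) follows by exchanging a pair for two singletons, or the reverse. For (P2), note that $F_U$ is of exact order $t^{\lceil\abs U/2\rceil}$ as $t\downarrow0$: that many jumps are needed, and $U$ can be split into that many moves. So for even $U$ every $\Delta_{ij}$ is positive at small times, and (P1) and symmetry apply. For (P3), let $b$ be the smallest weight in $R$. Then $F_{a^jR}=A_j+O(f_b)$ as $t\to\infty$, so $\Delta_{aa}$ is eventually negative by Lemma~\ref{lem:equal}. When $m=1$ we use instead the identity $2A_2-A_1-A_3=\frac12(f-f^3)$.

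If $a$ is lighter than all of $R$, write $u_R=g_a-F_{aR}$. This vanishes when $\abs R\le1$. For a full $\lambda\in L(aR)$, equation~\eqref{eq:Bellman} gives
\begin{equation}\label{eq:u}
u_R'\le\sum_{I\ni a}\lambda_I\bra{1-F_{R\setminus I}-u_R}+\sum_{I\not\ni a}\lambda_I\bra{u_{R\setminus I}-u_R}\,,
\end{equation}
with equality if $\lambda$ is a maximiser.

\begin{prop}\label{prop:forbidden}
If the walk admits an optimal coupling, then it has no set of coordinates with any of the following weights:
\begin{enumerate}
\item[(a)] $abc$, with $a\le b<c<a+b$;
\item[(b)] $a^kb$, with $k$ odd and $a<b<ka$;
\item[(c)] $abc^2$, with $a<b<c$;
\item[(d)] $ab^5$, with $a<b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be such a set, with its coordinates numbered in increasing order of weight.

(a) Here $\Delta_{13}=\Delta_{23}=F_U-g_a$ and $\Delta_{12}=F_U-g_a-g_b+g_c$. All three are negative at small times, so $\lambda$ uses only singletons. But $F_U\ge g_ag_c$, so $\Delta_{12}\ge f_b-2f_c>0$ at large times. This contradicts (P1).

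(b) Take $k$ minimal, so that $k=3$ or $b\ge3a$. By (P2) and (P3), the coordinates of weight $a$ are removed only together with $b$. As $\lambda$ is full, $ka\le b$, a contradiction.

(c) Dividing the objective by $t$ and letting $t\downarrow0$, we see that $\lambda$ maximises
\[ c\lambda_{12}+b(\lambda_{13}+\lambda_{14})+a(\lambda_{23}+\lambda_{24}+\lambda_{34})\,. \]
The dual variables $(c-a/2,a/2,a/2,a/2)$ are feasible, and are tight only on the pairs $12$, $23$, $24$ and $34$. So the unique maximiser is
\[ \lambda_{12}=a\,,\qquad\lambda_{23}=\lambda_{24}=\frac{b-a}2\,,\qquad\lambda_{34}=c-\frac{b-a}2\,. \]
By~\eqref{eq:u}, $u_{bcc}'=af_c-(c+\frac{a+b}2)u_{bcc}$, and so $u_{bcc}\sim2af_c/(a+b)$ as $t\to\infty$. Using only singletons in~\eqref{eq:u} gives $u_{cc}'\le af_c-(a+2c)u_{cc}$, and so $u_{cc}\le af_c/(a+c)$. Now lower $\lambda_{23}$ and $\lambda_{24}$ by $\varepsilon$, raise $\lambda_{34}$ by $\varepsilon$, and raise $\lambda_2$ by $2\varepsilon$. The objective changes by $\varepsilon(u_{bcc}-2u_{cc})$, which is positive at large times.

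(d) Rescale so that $b=1$, and consider the sets $ab^l$ with $l\in\set{3,5}$. By (P2), $\lambda$ uses no singleton $b$, so it uses the pairs $bb$. It cannot use the singleton $a$. If it did, we could replace rate $2\varepsilon$ of $a$ and rate $\varepsilon$ of one pair $bb$ by rate $\varepsilon$ of each of two pairs $ab$, gaining at least $\varepsilon(F_{b^{l-1}}-2F_{b^l})$, which is positive at small times. Thus the pairs $ab$ have total rate $a$, and the pairs $bb$ have total rate $(l-a)/2$.

Write $u_l=u_{b^l}$. On $ab^4$, try the pairs $ab$ at total rate $a$ and the singletons $b$ at total rate $4-a$. Then~\eqref{eq:u} yields
\begin{align*}
u_3'&=a(1-g_1-u_3)-\tfrac12(3-a)u_3\,,\\
u_4'&\le a(1-F_{b^3}-u_4)+(4-a)(u_3-u_4)\,,\\
u_5'&=a(1-g_1^2-u_5)+\tfrac12(5-a)(u_3-u_5)\,.
\end{align*}
Since $1-F_{b^3}\sim\frac32e^{-t}$, it follows that as $t\to\infty$,
\[ e^tu_3\to\frac{2a}{1+a}\,,\qquad\limsup e^tu_4\le\frac{a(19-a)}{6(1+a)}\,,\qquad e^tu_5\to\frac{2a(7+a)}{(1+a)(3+a)}\,. \]
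On $ab^5$ we have $\Delta_{bb}=2u_4-u_3-u_5$, and therefore
\[ \limsup_{t\to\infty}e^t\Delta_{bb}\le-\frac{a(1-a)(3-a)}{3(1+a)(3+a)}<0\,. \]
This contradicts (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Suppose that the walk admits an optimal coupling and that its weights are not all equal. Let the two smallest values be $a<b$, with multiplicities $k$ and $l$. By Proposition~\ref{prop:forbidden}(c) and (d), no larger weight is repeated, and $l\le4$. By (a) and (b), $b\ge ka$ if $k$ is odd or $k=2$, and $b\ge(k-1)a$ otherwise. Thus $ka\le4b/3$.

Put $\Sigma_j=a_1+\dots+a_j$. We show by induction that $\Sigma_{j-1}\le\frac{13}3a_j$ for all $j>k$. If $j\le k+\max\set{l,2}$, then $\Sigma_{j-1}\le\frac43b+3b$, as required. For larger $j$ we have $a_j>a_{j-1}$, so (a) gives $a_j\ge a_{j-1}+a_{j-2}\ge2a_{j-2}$. Hence
\[ \Sigma_{j-1}\le\Sigma_{j-3}+a_j\le\tfrac{13}3a_{j-2}+a_j\le\tfrac{19}6a_j\,. \]
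So $\kappa\ge3/13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $\theta\in(1,2)$, and choose $m$ with $(2m-1)/(m+1)>\theta$. Consider the walk with coordinate set $U=a^{2m+1}bc$, where $a=1$ and $c=\theta b$. For large $b$, its value of $\kappa$ is as close to $\theta$ as we please. Suppose that it admits an optimal coupling.

By (P3), $\lambda$ uses no pair $aa$. So each slow coordinate lies in a move $I$ of positive rate which contains no other slow coordinate. For such a move, Theorem~\ref{thm:main}(i) applied to $a^{2m}c$ gives
\[ F_{U\setminus I}\le F_{a^{2m}c}=g^mg_c\sim ct^{m+1}\qquad(t\downarrow0)\,. \]
On the other hand, run the pair chain from $a^{2m-1}bc\,\partial$, and condition on the time $s$ at which the first slow coordinate is removed. This gives
\begin{align*}
F_{a^{2m-1}bc}(t)&\ge\int_0^t(2m-1)e^{-(2m-1)s}g(t-s)^{m-1}\bra{1-e^{-ct-(b-2m+1)s}}ds\\
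&\sim\frac{2m-1}{m}\Big(c+\frac{b-2m+1}{m+1}\Big)t^{m+1}\,.
\end{align*}
The last coefficient exceeds $2c$ exactly when $c<\frac{2m-1}{m+1}(b-2m+1)$, which holds for large $b$. Take two moves $I$ as above, for different slow coordinates. Lowering both their rates by a small amount, and giving that rate to the pair of slow coordinates, strictly increases the objective at small times. This is a contradiction.
\end{proof}

\begin{rem}
For $n\ge6$ the symmetric walk is isolated: if $a_1<a_n<2a_1$, the walk admits no optimal coupling. Indeed, Proposition~\ref{prop:forbidden}(a) would force $a_2=\dots=a_n$, which (d) excludes.
\end{rem}

\begin{rem}
When $n=3$, an optimal coupling exists if and only if $a_3=a_2$ or $a_3\ge a_1+a_2$. Necessity is Proposition~\ref{prop:forbidden}(a). For sufficiency, use the notation of its proof. We always have $\Delta_{13}=\Delta_{23}\le0$. If $c=b$ then $\Delta_{12}\le0$, and if $c\ge a+b$ then $\Delta_{12}\ge f_b-f_c(1+g_a)\ge f_bg_a^2\ge0$. In either case a maximiser can be chosen independently of $t$.

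Thus the weights $(1,2,2)$, with $\kappa=2/3$, admit an optimal coupling, while $(2,2,3)$, with $\kappa=3/4$, do not. So no single threshold for $\kappa$ decides the question. We do not have an exact criterion for $n\ge4$ in the range $3/13\le\kappa<2$.
\end{rem}

\section{Product chains and maximal coupling}\label{sec:maximal}

Although an optimal coupling need not exist, there is a simple bound on what any co-adapted coupling can achieve. It may be seen as a martingale counterpart of Finner's generalisation of H\"older's inequality~\cite{Finner}, and it is not special to the hypercube.

\begin{thm}\label{thm:sqrt}
Let the coordinates of $X$ be independent finite-state continuous-time Markov chains, not necessarily alike, and fix $x$, $y$ and $T$. Let $\Phi$ be the supremum of $\prob{\tau^c\le T}$ over co-adapted couplings from $(x,y)$. Let $\phi_i$ be the same quantity for the $i$th chain from $(x(i),y(i))$. Then
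\[ \prod_i\phi_i\le\Phi\le\prod_i\phi_i^{1/2}\,. \]
\end{thm}

\begin{proof}
The lower bound comes from coupling the coordinates independently.

For the upper bound, regard $\phi_i=\phi_i(u,v,t)$ as a function of the starting states and the deadline. As in Lemma~\ref{lem:Bellman}, it is the solution of the Bellman equation with initial value $\mathbf 1_{[u=v]}$, the maximum being over all joint jump rates with the correct marginals. A co-adapted coupling of the products induces one of each coordinate. So for $\varepsilon>0$ each process
\[ Z_i(s)=\varepsilon+\phi_i\bra{X_s(i),Y_s(i),T-s} \]
is a supermartingale, differentiable between jumps. At any instant, $X$ and $Y$ each change in at most one coordinate, so at most two of the $Z_i$ jump. Since $\sqrt{zw}-1\le\frac12(z-1)+\frac12(w-1)$, the process $M=\prod_iZ_i^{1/2}$ satisfies
\[ dM(s)\le\frac12M(s-)\sum_i\frac{dZ_i(s)}{Z_i(s-)}\,. \]
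The integrands are bounded and positive, so $M$ is a supermartingale. As $M(T)\ge1$ on $\set{\tau^c\le T}$, we get $\prob{\tau^c\le T}\le M(0)$. Now let $\varepsilon\downarrow0$.
\end{proof}

Return to the hypercube with arbitrary weights, and let $w_1\le\dots\le w_k$ be the weights in $U=U_0$. Let $\bar c$ be the coupling which fixes the pairs $w_1w_2,w_3w_4,\dots$ at the outset and removes each at the smaller of its two weights. If $k$ is odd, $w_k$ is removed alone at rate $w_k$.

\begin{cor}
If every weight occurs in $U$ an even number of times, then $\bar c$ is optimal from $(x,y)$, and the upper bound in Theorem~\ref{thm:sqrt} is attained. In general, if $t_*$ is defined by $\sum_ie^{-w_it_*}=1$, then
\[ 0\le F_U(t)-\prob{\tau^{\bar c}\le t}\le e^{-w_1t_*/2}\quad\text{for all }t\ge0\,. \]
\end{cor}

\begin{proof}
Put $G=\prod_ig_{w_i}^{1/2}$. Since $g_{w_{2j+1}}\ge g_{w_{2j}}$, Theorem~\ref{thm:sqrt} gives
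\[ g_{w_1}^{1/2}\,G\le\prod_{i\text{ odd}}g_{w_i}=\prob{\tau^{\bar c}\le t}\le F_U\le G\,. \]
If the multiplicities are even, the product over odd $i$ equals $G$. In general the difference is at most $f_{w_1}G$, which gives the bound for $t\ge t_*/2$. For $t\le t_*/2$ we have $z:=\sum_if_{w_i}\ge e^{w_1t_*/2}$, and $G\le e^{-z/2}\le1/z$.
\end{proof}

Thus $\bar c$ is asymptotically optimal, uniformly in $t$, whenever $w_1t_*\to\infty$. This holds, for example, if $k\to\infty$ with $w_k/w_1$ bounded.

Finally we compare with \emph{maximal} couplings, for which $\prob{\tau>t}$ equals the total variation distance between the laws of $X_t$ and $Y_t$. These always exist~\cite{Griffeath,SS}, but need not be co-adapted. For the symmetric walk, it was observed in~\cite{CJ} that the best co-adapted coupling takes asymptotically twice as long as a maximal one. Theorem~\ref{thm:sqrt} shows that a loss of at least this size is general.

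Take $n$ independent copies of a finite irreducible reversible chain with spectral gap $\gamma$. Start every coordinate of $X$ at a maximum, and every coordinate of $Y$ at a minimum, of an eigenfunction with eigenvalue $-\gamma$. Taking expectations of this eigenfunction shows that $\phi_i\le1-e^{-\gamma T}$. So every co-adapted coupling satisfies
\[ \prob{\tau^c\le T}\le\exp\bra{-\tfrac12ne^{-\gamma T}}\,, \]
and needs time at least $\gamma^{-1}\log n-O(1)$. On the other hand, the chi-square distance of the product from equilibrium is at most $(1+Ce^{-2\gamma T})^n-1$, for a constant $C$ (compare~\cite{BLY}). A maximal coupling therefore succeeds by time $\frac12\gamma^{-1}\log n+O(1)$.

\end{document}
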